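\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\bw}{\mathbf{bw}}
\newcommand{\tw}{\mathbf{tw}}
\newcommand{\mids}{\mathbf{mid}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}

\title{Optimal Dynamic Programming Tables for\\ Graphs on Surfaces and Minor-Free Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}\noindent
We determine, up to a constant factor in the exponent, how many connectivity patterns dynamic programming has to distinguish on graphs of branchwidth at most $k$, Euler genus at most $\gamma$, and with no $K_h$ minor. The exponent is
\[
\Phi=k+\min\{k,\gamma\}\cdot\log\min\{k,\gamma,h\}.
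\]
For the upper bound we introduce \emph{threaded decompositions}, whose construction uses neither an embedding nor the Graph Minors structure theorem. They allow every connected packing-encodable problem to be solved in $2^{O(\Phi)}\cdot n^{O(1)}$ steps. In particular, the factor $\gamma^{O(k)}k^{O(\gamma)}\gamma^{O(\gamma)}$ of Ru\'e, Sau, and Thilikos becomes $2^{O(k)}\gamma^{O(\gamma)}$, and their factor $2^{O_h(k)}$ for $K_h$-minor-free graphs becomes $h^{O(k)}$. For all values of the three parameters we give a graph on which every branch decomposition has $2^{\Omega(\Phi)}$ patterns. We also show, assuming $\mathsf{FPT}\neq\mathsf{W[1]}$, that the exponent $k\log h$ is optimal among all deterministic algorithms for \textsc{Cycle Packing} on $K_h$-minor-free graphs.
\end{abstract}

\section{Introduction}\label{sec:intro}

A branch decomposition of width $k$ lets one assemble the solution of a graph problem from partial solutions that interact through only $k$ vertices. By Courcelle's theorem~\cite{Cou}, every problem definable in monadic second-order logic can then be solved in $f(k)\cdot n$ steps, but the best $f$ has to be found by other means. For problems with connectivity constraints the direct approach gives $f(k)=2^{O(k\log k)}$, and topological restrictions on the input are known to remove the logarithm. In this paper we determine how much these restrictions gain, as a function of the Euler genus and of the size of an excluded clique minor.

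\paragraph{Dynamic programming.}
At each separator of the decomposition, or \emph{middle set}, the algorithm keeps a table that records which vertices of the separator are joined by a partial solution. Dorn, Penninkx, Bodlaender, and Fomin~\cite{DPBF} showed that on planar graphs one can choose a decomposition in which only $2^{O(k)}$ such patterns occur. For patterns that are pairings, Dorn, Fomin, and Thilikos extended this to bounded genus~\cite{DFT06} and to minor-free graphs~\cite{DFT12}.

Ru\'e, Sau, and Thilikos~\cite{RST14} treated arbitrary patterns. They defined the class of \emph{connected packing-encodable} problems, and solved all of them in $\gamma^{O(k)}k^{O(\gamma)}\gamma^{O(\gamma)}\cdot n^{O(1)}$ steps on graphs embedded in a surface of Euler genus $\gamma$. Later they obtained $2^{O_h(k)}\cdot n^{O(1)}$ steps on $K_h$-minor-free graphs~\cite{RST12}, with a dependence on $h$ inherited from the Graph Minors structure theorem. For fixed genus, Bonsma~\cite{Bon} gave a simpler route to single-exponential tables, based on the enumeration of maps, and applied it to \textsc{Subgraph Isomorphism}.

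Some problems in the class, such as \textsc{Steiner Tree} and \textsc{Hamiltonian Cycle}, are now known to be solvable in $2^{O(k)}\cdot n^{O(1)}$ steps on all graphs~\cite{Cut,BCKN}. This does not extend to the whole class. \textsc{Cycle Packing}, which asks for $\ell$ vertex-disjoint cycles, needs the exponent $k\log k$ on general graphs~\cite{Cut} and the exponent $k$ on planar graphs~\cite{BS}, under the Exponential Time Hypothesis (ETH). Subexponential algorithms for \textsc{3-Sat} were reported in October 2026 (see the account in~\cite{Mol}), and for this reason we make no use of ETH. Molter~\cite{Mol} has recovered the bound for general graphs from $\mathsf{FPT}\neq\mathsf{W[1]}$.

\paragraph{Our results.}
We prove that the optimal number of patterns is $2^{\Theta(\Phi)}$, with $\Phi$ as in the abstract and with absolute constants. The lower bound is unconditional and holds for every branch decomposition, of any width. The two main special cases are the following.
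\begin{center}
\begin{tabular}{l|l|l}
class & earlier upper bound & optimal bound\\\hline
Euler genus $\gamma\le k$ & $2^{O(k\log\gamma+\gamma\log k)}$ \cite{RST14} & $2^{\Theta(k+\gamma\log\gamma)}$\\
no $K_h$ minor, $5\le h\le k$ & $2^{O_h(k)}$ \cite{RST12} & $h^{\Theta(k)}$
\end{tabular}
\end{center}
Thus the tables stay single-exponential in $k$ precisely up to genus $O(k/\log k)$. One decomposition achieves the upper bound for all $\gamma$ and $h$ at once. Its construction is quadratic in $n$, whereas those of~\cite{RST14,RST12} are cubic; the question of a better polynomial was raised in~\cite{RST14}. Finally, for \textsc{Cycle Packing} we extend Molter's lower bound from general graphs to $K_h$-minor-free graphs, with the matching exponent $k\log h$.

\paragraph{Our techniques.}
We replace the curves that carry the middle sets in earlier work by a \emph{path}. The unprocessed part of the graph will always contain a path minor running through the whole middle set. We maintain it by extending it at one end and moving it along disjoint paths, a device from proofs of excluded minor theorems~\cite{BRST,LS}. Given the path, any interval of the middle set can be contracted to a vertex. The patterns can then be counted by the halving argument that Klazar~\cite{Kla} used for permutations, and the only information needed about the graph is the density of its minors.

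For the lower bounds we store $q\log q$ bits in a permutation of $O(q)$ long paths, using $O(q)$ handles. As in~\cite{Cut}, two permutations are compared by counting cycles. The main point is to arrange these gadgets along few faces, so that no large clique minor appears.

\paragraph{Organization of the paper.}
Section~\ref{sec:prelim} collects definitions and known results, and Section~\ref{sec:results} states the theorems. Threaded decompositions are constructed in Section~\ref{sec:thread}, and their tables are bounded in Section~\ref{sec:upper}. Section~\ref{sec:net} develops the gadgets used for the two lower bounds, which are proved in Sections~\ref{sec:lower} and~\ref{sec:time}. Section~\ref{sec:concl} discusses what remains open.

\section{Preliminaries}\label{sec:prelim}

\paragraph{Graphs.}
Graphs are finite and simple, and input graphs have $n$ vertices and at least two edges. We write $[s]=\{1,\dots,s\}$ and $\log x=\log_2\max\{x,2\}$. For $X\subseteq E(G)$, the graph $G[X]$ consists of the edges in $X$ and their ends, and $G-X=(V(G),E(G)\setminus X)$. The \emph{boundary} $\partial X$ is the set of vertices incident both with an edge in $X$ and with an edge not in $X$. The function $|\partial X|$ is submodular and invariant under complementation, and therefore
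\begin{equation}\label{eq:posi}
|\partial(X\setminus Y)|+|\partial(Y\setminus X)|\le|\partial X|+|\partial Y|.
\end{equation}

\paragraph{Tree-like decompositions.}
A \emph{branch decomposition} of $G$ is a tree $T$ with internal vertices of degree three, whose leaves are the edges of $G$. Each $e\in E(T)$ splits $E(G)$ into two sets, whose common boundary is the \emph{middle set} $\mids(e)$. The \emph{width} is the largest size of a middle set, and $\bw(G)$ is the least possible width. A \emph{rooted} branch decomposition has one extra leaf, the root, which carries no edge of $G$. We then let $E_e$ be the side of $e$ away from the root, and $G_e=G[E_e]$. Giving a rooted branch decomposition amounts to splitting $E(G)$ recursively into two non-empty parts until single edges remain.

Treewidth and branchwidth satisfy $\bw(G)\le\tw(G)+1\le\max\{\frac32\bw(G),2\}$, and the first inequality is constructive~\cite{RS}. The $k\times k$ grid has branchwidth $k$ for $k\geq2$~\cite{RS}, and a planar graph on $n$ vertices has treewidth $O(\sqrt n)$~\cite{LT}. Korhonen's algorithm~\cite{Kor} finds a tree decomposition of width at most $2w+1$ of a graph of treewidth at most $w$ in $2^{O(w)}\cdot n$ steps.

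\paragraph{Surfaces and minors.}
Adding an edge raises the Euler genus by at most two. A graph with $p$ vertices has at most $3p+3\gamma$ edges if its Euler genus is at most $\gamma$, and at most $\frac32kp$ edges if its branchwidth is at most $k$, where $k\geq2$. It has $O(h\sqrt{\log h})\cdot p$ edges if it has no $K_h$ minor~\cite{Kos,Tho}. All three hypotheses are preserved by taking minors. We also need the following special case of a theorem on vortices.

\begin{proposition}[Joret and Wood {\cite[Theorem 3.1]{JW}}]\label{prop:jw}
Let $G_0$ be a plane graph, and take $p$ disjoint closed discs whose interiors avoid $G_0$ and whose boundaries meet $G_0$ only in vertices. Let $G$ be the union of $G_0$ and of pairwise disjoint graphs with at most $b$ vertices each, each of which meets $G_0$ exactly in a non-empty set of vertices consecutive on the boundary of one disc. Then every clique minor of $G$ has at most $48b\sqrt p+5$ vertices.
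\end{proposition}

\section{Connected packing-encodable problems}\label{sec:results}

We recall the definitions of~\cite{RST14}. For $S\subseteq V(G)$ and a subgraph $H$ of $G$, let $\cP_S(H)$ be the partition of $S\cap V(H)$ given by the components of $H$. The set of \emph{connected packings} of $S$ is
\[
\Psi_G(S)=\{\cP_S(H)\mid H\text{ is a subgraph of }G\}.
\]
The edgeless subgraphs show that $|\Psi_G(S)|\ge2^{|S|}$. For an edge $e$ of a rooted branch decomposition we abbreviate $\Psi_e=\Psi_{G_e}(\mids(e))$.

A problem is \emph{connected packing-encodable} if it has a dynamic programming algorithm on rooted branch decompositions whose table at $e$ has size at most $2^{O(|\mids(e)|)}\cdot|\Psi_e|\cdot n^{O(1)}$. As is implicit in~\cite{RST14}, the tables are to be computed in time polynomial in $n$ and in these bounds. Many examples are listed in~\cite{RST14}, and the Appendix treats \textsc{Cycle Packing}.

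Let $k\ge2$, $\gamma\ge0$, and $h\ge5$, where $\gamma$ and $h$ may be infinite. We denote by $\cC(k,\gamma,h)$ the class of graphs of branchwidth at most $k$ and Euler genus at most $\gamma$ that have no $K_h$ minor, and we put
\[
\Phi=\Phi(k,\gamma,h)=k+\min\{k,\gamma\}\cdot\log\min\{k,\gamma,h\}.
\]
The constants hidden in the exponents of the next theorem are absolute.

\begin{theorem}\label{thm:upper}
Given $k\geq2$ and a graph $G$ with $\bw(G)\le k$, one can construct in $2^{O(k)}\cdot n+O(k^4n^2)$ steps a rooted branch decomposition of width at most $9k+1$ with the following property. For all $\gamma,h$ such that $G\in\cC(k,\gamma,h)$, every edge $e$ of the decomposition satisfies $|\Psi_e|\le2^{O(\Phi)}$.
\end{theorem}

Running the dynamic programming algorithm of a problem on this decomposition gives the following.

\begin{theorem}\label{thm:alg}
Every connected packing-encodable problem can be solved on $\cC(k,\gamma,h)$ in $2^{O(\Phi)}\cdot n^{O(1)}$ steps. The algorithm needs no embedding and does not need to know $\gamma$ or $h$.
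\end{theorem}

No choice of decomposition improves Theorem~\ref{thm:upper}, for any value of the parameters.

\begin{theorem}\label{thm:lower}
There is an absolute constant $\varepsilon>0$ such that every class $\cC(k,\gamma,h)$ contains a graph of maximum degree at most four, each of whose rooted branch decompositions has an edge $e$ with $|\Psi_e|\ge2^{\varepsilon\Phi}$.
\end{theorem}

When the genus is unrestricted, we can also rule out algorithms of any other kind. As in~\cite{Mol}, we write $f=o_{\rm eff}(F)$ if there is a computable function $\tau$ such that $f(k)\le F(k)/j$ for all $j\geq1$ and $k\ge\tau(j)$.

\begin{theorem}\label{thm:time}
Let $h(k)$ be an integer function, computable in time polynomial in $k$, with $5\le h(k)\le k$ and $h(k+1)\le h(k)^2$ for $k\ge5$. Unless $\mathsf{FPT}=\mathsf{W[1]}$, no deterministic algorithm solves \textsc{Cycle Packing} on $\cC(k,\infty,h(k))$, with $k$ given in the input, in $2^{o_{\rm eff}(k\log h(k))}\cdot n^{O(1)}$ steps. This holds even for graphs of maximum degree at most four.
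\end{theorem}

\section{Threaded decompositions}\label{sec:thread}

\begin{definition}
A \emph{thread} of $X\subseteq E(G)$ is a sequence $B_1,\dots,B_s$ of disjoint connected subgraphs of $G-X$, where $s=|\partial X|$, such that
\begin{itemize}
\item each $B_i$ contains exactly one vertex $x_i$ of $\partial X$;
\item for each $i<s$, some edge of $G-X$ joins $B_i$ to $B_{i+1}$.
\end{itemize}
The set $X$ is \emph{threaded} if it has a thread, which is empty when $\partial X=\emptyset$. A rooted branch decomposition is \emph{threaded} if every set $E_e$ with at least two edges is threaded.
\end{definition}

We make two remarks. First, $B_i$ meets $G[X]$ only in $x_i$, because the vertices of $G[X]$ outside $\partial X$ are isolated in $G-X$. Second, to obtain a thread it suffices to find a sequence as above, of any length, whose members cover $\partial X$ and contain \emph{at most} one vertex of $\partial X$ each. Members that contain none are merged with a neighbour in the sequence.

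\begin{theorem}\label{thm:thread}
Given a branch decomposition of width at most $k$, where $k\geq1$, of a graph $G$ with $m$ edges, one can construct a threaded decomposition of $G$ of width at most $3k+1$ in $O(k^2m^2)$ steps.
\end{theorem}

The construction uses two operations. The first extends a thread at its end.

\begin{lemma}\label{lem:peel}
Every non-empty threaded set $X$ contains an edge $f$ such that $X'=X\setminus\{f\}$ is threaded and $|\partial X'|\le\max\{|\partial X|+1,2\}$.
\end{lemma}
\begin{proof}
If $\partial X=\emptyset$, take any $f=uv\in X$. Then $\partial X'\subseteq\{u,v\}$, and we use the sequence $\{u\},\{v\}$. Otherwise take an edge $f=x_sv\in X$ at the last vertex of the thread. Then $\partial X'\subseteq\partial X\cup\{v\}$. If $v\in\partial X$, we keep the sequence $B_1,\dots,B_s$. If not, $v$ lies in no $B_i$, and we append $\{v\}$, which is joined to $B_s$ by $f$.
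\end{proof}

The second operation passes a thread on to a subset. We say that $Y\subseteq X$ is \emph{linked to $X$} if the graph $(V(G),X\setminus Y)$ contains $|\partial Y|$ vertex-disjoint paths from $\partial Y$ to $\partial X$. Paths with a single vertex are allowed.

\begin{lemma}\label{lem:inherit}
If $X$ is threaded and $Y$ is linked to $X$, then $Y$ is threaded.
\end{lemma}
\begin{proof}
Shorten the paths so that each meets $\partial X$ only in its last vertex. They cover $\partial Y$, and each contains exactly one vertex of $\partial Y$. Add the path that ends in $x_i$, if there is one, to $B_i$. The paths lie in $G[X]$, which $B_i$ meets only in $x_i$. Hence the enlarged subgraphs are disjoint, and each contains at most one vertex of $\partial Y$. They are connected subgraphs of $G-Y$, and consecutive ones are still adjacent in $G-Y$.
\end{proof}

\begin{lemma}\label{lem:menger}
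If $Y\subseteq X$ is not linked to $X$, there is a set $Z$ with $Y\subseteq Z\subseteq X$ and $|\partial Z|<|\partial Y|$.
\end{lemma}
\begin{proof}
By Menger's theorem, a set $C$ with $|C|<|\partial Y|$ meets all paths from $\partial Y$ to $\partial X$ in $H=(V(G),X\setminus Y)$. Let $U$ be the set of vertices reachable from $\partial Y\setminus C$ in $H-C$, so that $U\cap\partial X=\emptyset$. Let $Z$ consist of $Y$ and the edges of $X$ with an end in $U$.

Suppose that $v\in\partial Z\setminus C$. If $v$ is incident with an edge of $Y$, then $v\in\partial Y\setminus C\subseteq U$. Otherwise $v$ is incident with an edge of $H$ that has an end in $U$, and again $v\in U$. Thus $v\notin\partial X$, so all edges at $v$ belong to $X$, and hence to $Z$. This contradicts $v\in\partial Z$. Therefore $\partial Z\subseteq C$.
\end{proof}

\begin{lemma}\label{lem:split}
Suppose that a branch decomposition $T$ of $G$ of width at most $k$ is given, and that $|\partial X|=3k+1$. In $O(k^2m)$ steps one can partition $X$ into non-empty sets $X_1,X_2$, both linked to $X$, with $|\partial X_1|,|\partial X_2|\le3k$.
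\end{lemma}
\begin{proof}
Assign each vertex of $\partial X$ to an incident edge in $X$, and so to a leaf of $T$. Each leaf receives at most two vertices. Some edge $e$ of $T$ has at most two thirds of the assigned vertices on each side. Indeed, otherwise we orient every edge towards its heavy side and consider a sink. It is not a leaf, and each of its three branches has less than a third of the vertices, which is impossible. So each side of $e$ has at most $\lfloor\frac23(3k+1)\rfloor=2k$ assigned vertices.

Let $X_1,X_2$ be the parts of $X$ on the two sides of $e$. A vertex of $\partial X_i\setminus\mids(e)$ has all its edges on side $i$, so it belongs to $\partial X$ and is assigned to that side. Hence $|\partial X_i|\le3k$.

Now suppose that one part, say $X_1$, is not linked to $X$. Take $Z$ from Lemma~\ref{lem:menger}. Since $X_2\setminus Z=X\setminus Z$ and $Z\setminus X_2=X_1$, inequality~\eqref{eq:posi} gives
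\[
|\partial(X\setminus Z)|\le|\partial X_2|+|\partial Z|-|\partial X_1|<|\partial X_2|.
\]
Replacing $(X_1,X_2)$ by $(Z,X\setminus Z)$ thus decreases both boundary sizes. After at most $3k$ replacements both parts are linked to $X$. Neither equals $X$, whose boundary is larger, so neither is empty. Each round takes $O(k)$ searches for an augmenting path.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:thread}]
Start with $X=E(G)$, whose boundary is empty. Split every set $X$ with at least two edges as follows.
\begin{enumerate}
\item If $|\partial X|\le3k$, split $X$ into $\{f\}$ and $X\setminus\{f\}$ by Lemma~\ref{lem:peel}.
\item If $|\partial X|=3k+1$, split $X$ by Lemma~\ref{lem:split}.
\end{enumerate}
By Lemmata~\ref{lem:peel} and~\ref{lem:inherit}, every set that arises is a single edge or is threaded, and its boundary has size at most $3k+1$. The algorithm only has to store the order $x_1,\dots,x_s$ of each boundary, which it updates as in the proofs of these two lemmata. There are $m-1$ splits, each taking $O(k^2m)$ steps.
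\end{proof}

\section{Upper-bounding the size of the tables}\label{sec:upper}

The following lemma is the only place where the upper bound uses the genus or the excluded minor.

\begin{lemma}\label{lem:count}
Let $d\ge2$, and suppose that every minor of $G$ with $p$ vertices has at most $\min\{dp,\,3p+3\gamma\}$ edges. If $X\subseteq E(G)$ is threaded and $|\partial X|=s\geq1$, then
\[
\log_2|\Psi_{G[X]}(\partial X)|\le35s+12\min\{s,\gamma\}\lceil\log d\rceil.
\]
\end{lemma}
\begin{proof}
Fix a thread $B_1,\dots,B_s$ and identify $x_i$ with $i$. For each connected packing, choose a subgraph $H$ of $G[X]$ that defines it. Partition every component of $H$ that meets $\partial X$ into connected sets containing one vertex of $\partial X$ each. Contract these sets and take a spanning forest $F$ of the result. Then $V(F)\subseteq[s]$, and the components of $F$ are the classes of the packing. Since $B_i$ meets $G[X]$ only in $x_i$, we can also contract each $B_i$ onto $i$. Hence the union of $F$ with the path $1,2,\dots,s$ is a minor of $G$.

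Let $L=\lceil\log_2s\rceil$. For $0\le j\le L$, cut $[s]$ into consecutive intervals of length $2^j$, the last possibly shorter. Their number is $n_j=\lceil s/2^j\rceil\le2^{1-j}s$. Let $F_j$ be the graph on these intervals in which two distinct intervals are adjacent if $F$ has an edge between them. Each interval is connected in the path, so $F_j$ is a minor of $G$. Consequently $F_j$ has at most
\[
m_j=\min\{s,\ dn_j,\ 3n_j+3\gamma\}
\]
edges.

The graph $F_L$ has one vertex. An edge of $F_{j-1}$ joins either the two halves of one interval of $F_j$, or halves of two intervals adjacent in $F_j$. So, given $F_j$, there are at most $2^{n_j+4m_j}$ possibilities for $F_{j-1}$. The packing is determined by $F_0$ and the set $V(F)$. As $\sum_{j=1}^Ln_j\le2s$, we obtain
\[
\log_2|\Psi_{G[X]}(\partial X)|\le s+2s+4\sum_{j=1}^Lm_j.
\]
Put $r=\lceil\log d\rceil$. For $j\le r$ we use $m_j\le3n_j+3\min\{s,\gamma\}$, and these terms add up to at most $6s+3r\min\{s,\gamma\}$. For $j>r$ we use $m_j\le dn_j$, and these terms add up to at most $2^{1-r}ds\le2s$. The lemma follows.
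\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
We have $\tw(G)\le\frac32k-1$, so Korhonen's algorithm yields a branch decomposition of width at most $3k$. Theorem~\ref{thm:thread} turns it into a threaded decomposition of width at most $9k+1$. This takes $O(k^4n^2)$ steps, as $G$ has $O(kn)$ edges.

Suppose that $G\in\cC(k,\gamma,h)$. By the edge bounds of Section~\ref{sec:prelim}, the hypothesis of Lemma~\ref{lem:count} holds with $d=O(\min\{k,\gamma+1,h^2\})$, and then $\lceil\log d\rceil=O(\log\min\{k,\gamma,h\})$. If $E_e$ is a single edge or $\mids(e)$ is empty, then $|\Psi_e|\le5$. For all other $e$, the lemma gives $|\Psi_e|\le2^{O(\Phi)}$.
\end{proof}

\section{Networks of switches}\label{sec:net}

Both lower bounds use instances of \textsc{Cycle Packing}, which we describe in an intermediate language.

\paragraph{Switches.}
A \emph{switch} is a disc with \emph{terminals} on its boundary and a non-empty list of \emph{states}. Each state is a set of disjoint, mutually non-crossing pairs of terminals. A \emph{network} $\cN$ consists of switches and \emph{links}. Each link joins terminals of two different switches, and each terminal belongs to exactly one link. A \emph{configuration} selects one state of every switch. The links and the selected pairs then form disjoint paths and cycles, and we call these cycles \emph{loops}.

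We associate a graph $G(\cN)$ with $\cN$. Consider a switch with terminals $1,\dots,d$ and states $1,\dots,r$, and view its disc as the upper half-plane.
\begin{enumerate}
\item Replace terminal $i$ by a path through the points $((i-1)r+\alpha,0)$, $\alpha\in[r]$. Its link becomes an edge attached from below to the first vertex of this path.
\item For each state $\alpha$ and each terminal $i$ paired in it, draw a polygonal line from $((i-1)r+\alpha,0)$ through $(\alpha d+i,1)$ to $(-\alpha d+i,2)$. For each pair of the state, join the upper ends of its two lines by a semicircle above height $2$. We call the result the \emph{curve} of the pair. Curves of the same state are disjoint. Any two curves of different states cross, because their horizontal order is reversed between heights $1$ and $2$. Perturb the drawing into general position.
\item Make each crossing a vertex, and subdivide each of its four arms twice. In each of the four angles place a \emph{lock}. This consists of two subdivision vertices $a,b$, one from each arm of the angle, and two new adjacent vertices $z,z'$, both joined to $a$ and $b$. Each subdivision vertex is used in exactly one lock.
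\end{enumerate}
The switch has become a plane graph with $O(d^2r^2)$ vertices, and $G(\cN)$ has maximum degree at most four. Locks are pairwise disjoint. A \emph{cycle packing} is a set of vertex-disjoint cycles. We call it \emph{normal} if it contains one of the triangles $azz'$, $bzz'$ of every lock.

\begin{lemma}\label{lem:gadget}
\begin{enumerate}
\item[(a)] For every cycle packing of $G(\cN)$ there is a normal one with at least as many cycles.
\item[(b)] The cycles of a normal packing, other than the triangles of the locks, trace distinct loops of a single configuration.
\item[(c)] For every configuration there is a normal packing whose cycles, other than those triangles, trace exactly its loops.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Suppose that the packing contains neither triangle of some lock. The only cycle that meets $\{z,z'\}$ and avoids $a$ is $bzz'$. So at most one cycle of the packing meets $\{a,z,z'\}$, and it is not a triangle of another lock. Delete it, if it exists, and add $azz'$. Repeat this for every lock.

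(b) The other cycles avoid $z$, $z'$, and one of $a,b$ in each lock. A cycle that enters an arm must traverse all of it, so it cannot use both arms of an angle. Hence these cycles go straight through crossings and follow whole curves. Two curves that cross cannot both be used, so the curves used in a switch belong to one state. In particular, at most one curve is used at each terminal. The cycles therefore alternate between links and pairs of the selected states.

(c) The loops give disjoint cycles, which use at each crossing either no arm or two opposite arms. In every lock one of $a,b$ is thus free, and we add its triangle.
\end{proof}

\paragraph{Wires.}
A \emph{wire} consists of three links, labelled $*,0,1$, that run side by side between two switches. A state \emph{shows} the bit $\beta$ on the wire if it pairs the terminals of the links $*$ and $\beta$ and leaves the third terminal unpaired. In our networks, every state shows a bit on each wire attached to its switch. So a wire contains one loop if its two ends show the same bit, and its links lie in no loop otherwise.

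An \emph{ordinary switch} has at most four wires and no other links. Its states may be any non-empty set of combinations of bits on these wires.

\paragraph{Registers.}
Fix $q=2^\lambda$ with $\lambda\ge1$. A \emph{stage} consists of two switches $A$ and $B$. There are $2q$ inputs on the left of $A$ and $2q$ outputs on the right of $B$, numbered from top to bottom. The two switches are joined by $4q+1$ links, whose order from top to bottom is
\[
u_1,\dots,u_{2q},v_1,\dots,v_{2q},w\ \text{ at }A,\qquad
u_1,\dots,u_{2q},w,v_1,\dots,v_{2q}\ \text{ at }B.
\]
We call $w$ the \emph{jump}. Each of the two switches has one state for every $a\in[q]$, with the following pairs.
\begin{center}
\begin{tabular}{c|c|c|c}
 & $i<a$ & $a\le i<2q$ & jump\\\hline
$A$ & input $i$ with $u_i$ & input $i$ with $v_i$ & input $2q$ with $w$\\
$B$ & $u_i$ with output $i$ & $v_i$ with output $i+1$ & $w$ with output $a$
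\end{tabular}
\end{center}
These pairs preserve the vertical order, so they do not cross. On top of $A$ there are also $\lambda$ positions, each of which may carry a wire. State $a$ shows the $j$-th binary digit of $a-1$ on the wire in position $j$.

An \emph{encoder} is a series of $q$ stages, with the outputs of each linked in order to the inputs of the next. A \emph{register} consists of an encoder and, to its right, a mirror image of it called the \emph{decoder}. The $2q$ final outputs of the encoder are linked to their mirror images. The $2q$ initial inputs are also linked to their mirror images, by nested \emph{return links} that pass below the stages. These $4q$ links are the \emph{strands} of the register, and they run horizontally between its two halves.

We draw each half in a rectangular \emph{box}. Its wires run above the stages and leave the box, together with the strands, through the side that faces the other half. Inside a box, every crossing involves a jump.

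\begin{lemma}\label{lem:register}
Apart from the loops in wires, a register contains at most $2q$ loops. It contains $2q$ if and only if there are $a_1,\dots,a_q$ such that, for each $j$, both switches of the $j$-th stage of the encoder and both their mirror images are in state $a_j$.
\end{lemma}
\begin{proof}
All pairs in question lead from left to right, so every loop contains a return link. This gives the upper bound. If there are $2q$ loops, each contains exactly one return link, and every stage joins all its inputs to outputs.

Suppose that the switches $A$ and $B$ of a stage are in states $a$ and $a'$. If $a<a'$, input $a$ leads to $v_a$, which $B$ leaves unpaired. If $a>a'$, input $a'$ leads to $u_{a'}$, which $B$ leaves unpaired. If $a=a'$, the stage realizes the permutation $\rho_a$ that fixes each $i<a$, sends $i$ to $i+1$ for $a\le i<2q$, and sends $2q$ to $a$.

So there are $2q$ loops precisely when the two switches of every stage agree and the two halves realize the same product $\rho_{a_q}\circ\dots\circ\rho_{a_1}$. It remains to see that this product determines $a_1,\dots,a_q$. For $j\le q$, the element $2q-j+1$ exceeds $q$. It is increased by one in each of the first $j-1$ stages, and is then sent to $a_j$. Hence $\rho_{a_j}\circ\dots\circ\rho_{a_1}$ determines $a_j$, and with it the preceding product.
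\end{proof}

\paragraph{Standard networks.}
A \emph{standard network} is drawn in the plane and is made of ordinary switches, wires, and $R$ registers. Outside the boxes, a wire may cross another wire or a strand. We replace each crossing by a switch of constant size. At a crossing of two wires it has four states, which show equal bits on the two pieces of each wire. At a crossing with a strand it has two states, which show equal bits on the two pieces of the wire and pair the two pieces of the strand. The pieces of wires count as wires from then on, and Lemma~\ref{lem:register} is unaffected.

Let $W$ be the resulting number of wires. A configuration has at most $W+2qR$ loops, and we call it \emph{perfect} if it has that many. By Lemma~\ref{lem:register}, the perfect configurations are described by the following rules: the bits are constant along the original wires, they obey the ordinary switches, and corresponding wires of the two halves of a register carry equal bits. A register thus transmits up to $q\lambda$ arbitrary bits. Let $\ell(\cN)$ be $W+2qR$ plus the number of locks. By Lemma~\ref{lem:gadget},
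\begin{equation}\label{eq:perfect}
\parbox{0.85\textwidth}{every cycle packing of $G(\cN)$ has at most $\ell(\cN)$ cycles, and this number is attained if and only if $\cN$ has a perfect configuration.}
\end{equation}

\begin{lemma}\label{lem:layout}
Let $K\ge q^6$, and let $\cN$ be a standard network with $R$ registers whose drawing satisfies the following.
\begin{enumerate}
\item[(i)] Vertical lines that avoid all switches, crossings, and boxes cut the plane into \emph{columns}. Each line meets links $O(K)$ times. Each column contains $O(K^2)$ ordinary switches and crossings outside the boxes, and $O(K/q)$ boxes.
\item[(ii)] There are $p\geq1$ disjoint closed discs that together contain all the boxes and nothing else of the drawing. The side through which links leave a box lies on the boundary of its disc.
\end{enumerate}
Then $G(\cN)$ has Euler genus at most $4qR$ and branchwidth $O(K)$, and its clique minors have $O(q^5\sqrt p)$ vertices.
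\end{lemma}
\begin{proof}
Deleting the $2qR$ jumps leaves a planar graph, which bounds the genus. For the other two bounds we may subdivide the links where they meet the vertical lines and the boundaries of the discs.

A box contains $2q$ switches, each with $O(q)$ terminals and $q$ states, so it contains $O(q^5)$ vertices. The subdivision vertices on the side of a box are consecutive on the boundary of its disc. Proposition~\ref{prop:jw} now bounds the clique minors.

A column contains $O(K^2+Kq^4)=O(K^2)$ vertices and $O(K)$ jumps. Without the jumps it is planar, so it has a tree decomposition of width $O(K)$. Add to every bag the ends of these jumps and the $O(K)$ vertices on the lines that bound the column. Joining the trees of consecutive columns gives a tree decomposition of the whole graph of width $O(K)$.
\end{proof}

\paragraph{Choice of parameters.}
The two constructions below give graphs of branchwidth at most $CK$ with no $K_{Cq^6}$ minor, and the first has Euler genus at most $CK$. Here $C$ is an absolute integer constant. Given integers $64C\le t\le g$, we take $K=\lfloor g/C\rfloor$ and let $q$ be the largest power of two with $Cq^6\le t$. Then $q\ge2$ and $t<64Cq^6$, and so
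\begin{equation}\label{eq:param}
K\ge q^6,\qquad CK\le g,\qquad Cq^6\le t,\qquad K\log q=\Omega(g\log t).
\end{equation}

\section{Lower-bounding the size of the tables}\label{sec:lower}

We first encode the independent sets of a cubic graph in a network whose width and genus are smaller than the size of that graph by a factor of $\log q$.

\begin{lemma}\label{lem:cubic}
Let $K\ge q^6$, and let $Q$ be a cubic graph with $N\le K\log q$ vertices. There is a standard network $\cN$ with distinct links $f_v$, $v\in V(Q)$, such that the sets
\[
\{v\mid f_v\text{ lies in a loop}\},
\]
taken over all perfect configurations, are exactly the independent sets of $Q$. The graph $G(\cN)$ has branchwidth and Euler genus $O(K)$, and its clique minors have $O(q^6)$ vertices.
\end{lemma}
\begin{proof}
Each vertex of $Q$ gets an ordinary switch with three wires, which must carry the same bit. Each edge gets an ordinary switch with two wires, which may not both carry $1$. We transmit the bit of each vertex to its three incident edges, and let $f_v$ be the link $1$ of one of the wires at the switch of $v$. The perfect configurations then give exactly the independent sets.

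All $3N$ transmissions pass through registers, as follows. Divide the vertices into $\lambda$ groups as evenly as possible, and do the same with the edges. For each pair $(i,j)\in[\lambda]^2$, use as few registers as possible for the incidences between vertex group $i$ and edge group $j$. The total number of registers is
\[
R\le\frac{3N}{q\lambda}+\lambda^2\le\frac{4K}{q},
\]
so there are $O(K)$ strands.

Take $2\lambda$ columns, and give each pair $(i,j)$ its own horizontal band. In this band, stack the encoders of the pair in a narrow rectangle at the left of column $i$, and the decoders in a narrow rectangle at the right of column $\lambda+j$. These $2\lambda^2$ rectangles are the discs of condition (ii). Put the switches of vertex group $i$ in column $i$, and those of edge group $j$ in column $\lambda+j$, above all the bands. Each wire leaves its box horizontally and follows a vertical track of its own to its switch. It stays in one column and consists of $O(1)$ segments.

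A column contains $O(N/\lambda+1)=O(K)$ wires, and each of them crosses any other wire or strand $O(1)$ times. So condition (i) holds, and Lemma~\ref{lem:layout} applies.
\end{proof}

We take $Q$ to be an expander. There is an absolute constant $\delta>0$ such that, for every even $N\geq4$, some cubic graph on $N$ vertices has at least $\delta|U|$ edges leaving each set $U$ of at most $N/2$ vertices~\cite{Bol}. The proof of the next lemma adapts a fooling set argument used for such graphs in knowledge compilation~\cite{BCMS}.

\begin{lemma}\label{lem:fool}
Let $Q$ be such an expander, and let $\cN$ be given by Lemma~\ref{lem:cubic}. Every rooted branch decomposition of $G=G(\cN)$ has an edge $e$ with $|\Psi_e|\ge2^{\Omega(N)}$.
\end{lemma}
\begin{proof}
Put $\ell=\ell(\cN)$. A \emph{solution} is the edge set of a normal packing with $\ell$ cycles. By Lemma~\ref{lem:gadget}, the sets $\{v\mid f_v\in D\}$, taken over all solutions $D$, are exactly the independent sets of $Q$.

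Descend from the root, always to the child that contains more of the edges $f_v$. We reach an edge $e$ for which $U=\{v\mid f_v\in E_e\}$ has between $N/3$ and $2N/3$ elements. At least $\delta N/3$ edges of $Q$ leave $U$. Among them we greedily select an induced matching $u_1v_1,\dots,u_mv_m$, with $u_i\in U$ and $v_i\notin U$. Each choice excludes at most $13$ edges, so $m\ge\delta N/39$. For $I\subseteq[m]$, let $D_I$ be a solution for the independent set $\{u_i\mid i\in I\}\cup\{v_i\mid i\notin I\}$.

Let $S=\mids(e)$ and $s=|S|$. The \emph{signature} of a solution $D$ records
\begin{itemize}
\item the edges of $D$ incident with $S$;
\item the triangle chosen in each lock that has edges both in $E_e$ and outside it;
\item the connected packing $\cP_S(G[D\cap E_e])$.
\end{itemize}
At most $4s$ edges are incident with $S$. Each of the locks in the second item has a vertex in $S$, so there are at most $s$ of them. Hence the number of signatures is at most $2^{5s}|\Psi_e|\le|\Psi_e|^6$. It suffices to show that the $2^m$ solutions $D_I$ have distinct signatures.

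Suppose that $D_I$ and $D_J$ have the same signature, with $i\in I\setminus J$. Consider
\[
D=(D_I\cap E_e)\cup(D_J\setminus E_e),\qquad D'=(D_J\cap E_e)\cup(D_I\setminus E_e).
\]
By the first item, every vertex has degree $0$ or $2$ in each of $D$ and $D'$, so both are cycle packings. By the second, both are normal. By the third, $D$ has as many cycles meeting $S$ as $D_J$ has, and $D'$ as many as $D_I$. Every cycle that avoids $S$ lies on one side of $e$. Therefore $D$ and $D'$ together have $2\ell$ cycles, and by~\eqref{eq:perfect} each has $\ell$. So $D$ is a solution. But it contains both $f_{u_i}$ and $f_{v_i}$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
The $k\times k$ grid belongs to $\cC(k,\gamma,h)$, and each of its rooted branch decompositions has an edge with $|\Psi_e|\ge2^{|\mids(e)|}\ge2^k$. Put $g=\min\{k,\gamma\}$ and $t=\min\{g,h\}$, so that $\Phi=k+g\log t$. If $t<64C$, then $\Phi=O(k)$ and the grid suffices.

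Otherwise choose $K$ and $q$ as in~\eqref{eq:param}, and let $N$ be the largest even integer not exceeding $K\log q$. The graph of Lemma~\ref{lem:fool} belongs to $\cC(k,\gamma,h)$ and forces $|\Psi_e|\ge2^{\Omega(g\log t)}$. One of the two graphs gives the bound $2^{\Omega(\Phi)}$.
\end{proof}

\section{Lower-bounding the running time}\label{sec:time}

To check a long formula, the stored bits must be read many times. We let the registers form a queue. All the boxes then lie in two discs, however long the formula is.

\begin{proposition}\label{prop:sat}
There is an absolute constant $c>0$ with the following property. Given integers $5\le h\le k$ and a CNF formula $\varphi$ with $N$ variables, where $2\le N\le ck\log h$, one can construct in time polynomial in $k$ and $|\varphi|$ a graph $G\in\cC(k,\infty,h)$ of maximum degree at most four and an integer $\ell$, such that $G$ has $\ell$ disjoint cycles if and only if $\varphi$ is satisfiable.
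\end{proposition}
\begin{proof}
We may assume that $\varphi$ has $M\ge2$ clauses. For each variable $x$ and each clause we create an ordinary switch, called a \emph{test}. A test receives the value of $x$ from the test of $x$ in the previous clause, and passes it unchanged to the test of $x$ in the next clause. It also receives a \emph{flag} from the test of the previous variable in the same clause. It passes on the flag $1$ if it received $1$ or if the value of $x$ satisfies the clause, and $0$ otherwise.

Wires with no other end are omitted. A test of the first variable behaves as if it had received the flag $0$, and a test of the last variable has only the states in which it would pass on $1$. The resulting network has a perfect configuration if and only if $\varphi$ is satisfiable. By~\eqref{eq:perfect}, it remains to draw it suitably.

If $h<64C$, we arrange the tests in an $N\times M$ grid, with no registers and no crossings. The graph is planar and has branchwidth $O(N)$, which is at most $k$ if $c$ is small enough.

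Otherwise choose $K$ and $q$ as in~\eqref{eq:param}, with $g=k$ and $t=h$. If $c$ is small enough, then $N\le K\lambda$. Divide the variables into $b\le K/q+1$ blocks of at most $q\lambda$ consecutive variables. For $i\in[M]$ and $i'\in[b]$, \emph{step} $(i-1)b+i'$ consists of the tests of clause $i$ on block $i'$. For $1\le j\le b(M-1)$, the values travel from step $j$ to step $j+b$ through a register, which we number $j$. The flags travel along wires.

In coordinates $(x,y)$, let column $j$ be the strip $j\le x\le j+1$, and let row $j$ be the strip $-j-1\le y\le-j$. Draw register $j$ inside row $j$. Its encoder occupies $j+0.1\le x\le j+0.2$, and its decoder occupies $j+b+0.8\le x\le j+b+0.9$. The two staircases
\[
\Delta_1=\bigcup_j\,[0,\,j+0.2]\times[-j-1,-j],\qquad
\Delta_2=\bigcup_j\,[j+b+0.8,\,bM+1]\times[-j-1,-j],
\]
where $j$ ranges over the registers, are disjoint closed discs. The first contains the encoders, the second contains the decoders, and the strands run between them.

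The open rectangle
\[
Z_j=(j+0.2,\,j+0.8)\times(-j-1,\,-j+b)
\]
avoids both discs. It borders the encoder of register $j$ and the decoder of register $j-b$, when these exist. Draw the tests of step $j$ and their wires in $Z_j$, in general position and with $O(1)$ segments per wire. The only exception is the flag wire to step $j+1$, if there is one, which passes from $Z_j$ to $Z_{j+1}$ along row $j$. Condition (ii) of Lemma~\ref{lem:layout} holds with $p=2$.

A column meets the strands of at most $b+1$ registers, and thus $O(K)$ strands. It contains at most two boxes and $O(q\lambda)$ tests and wires, and so $O(K^2)$ crossings. A line between two columns meets only strands and at most one flag wire. Hence condition (i) holds as well. By Lemma~\ref{lem:layout} and~\eqref{eq:param}, the graph belongs to $\cC(k,\infty,h)$. The construction takes polynomial time.
\end{proof}

The passage from formulas to $\mathsf{W[1]}$ follows Molter~\cite{Mol}.

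\begin{proof}[Proof of Theorem~\ref{thm:time}]
Suppose that an algorithm runs in $2^{f(k)}\cdot n^{O(1)}$ steps, where $f(k)\le k\log h(k)/j$ for $k\ge\tau(j)$ and $\tau$ is computable. We decide whether a graph on $\nu$ vertices has a clique of size $\kappa$, where $2\le\kappa\le\nu$.

Name each of the $\kappa$ vertices of the clique by $\lceil\log\nu\rceil$ bits. Use one clause to forbid each invalid name, and one to forbid each pair of names of equal or non-adjacent vertices. This gives a formula of polynomial size with $N=\kappa\lceil\log\nu\rceil$ variables. Let $k\geq5$ be least such that $ck\log h(k)\ge N$. Then $k=O(N)$, and the minimality of $k$ and the growth condition on $h$ give $k\log h(k)=O(N)$.

If $k<\tau(\kappa)$, then $N$ is bounded by a computable function of $\kappa$, and we try all assignments. Otherwise we apply Proposition~\ref{prop:sat} and run the algorithm. This takes polynomial time, since $2^{f(k)}\le2^{O(N/\kappa)}=\nu^{O(1)}$. So \textsc{Clique} is fixed-parameter tractable, and $\mathsf{FPT}=\mathsf{W[1]}$.
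\end{proof}

\section{Conclusions and open problems}\label{sec:concl}

Theorems~\ref{thm:upper} and~\ref{thm:lower} show that the best branch decompositions of the graphs in $\cC(k,\gamma,h)$ have $2^{\Theta(\Phi)}$ connected packings per middle set in the worst case. The lower bound holds for maximum degree four. So excluding a topological minor, unlike excluding a minor, does not improve on $2^{\Theta(k\log k)}$.

Proposition~\ref{prop:sat} also has a consequence for each fixed $h$. An algorithm for \textsc{Cycle Packing} on $K_h$-minor-free graphs with running time $h^{\varepsilon k}\cdot n^{O(1)}$ would decide CNF formulas $\varphi$ with $N$ variables, and clauses of any length, in $2^{O(\varepsilon N)}\cdot|\varphi|^{O(1)}$ steps. The constant in the exponent $O(\varepsilon N)$ is absolute.

Our lower bound on running time does not cover every genus, because the graphs of Proposition~\ref{prop:sat} use a number of handles that grows with the formula. When $\gamma$ is close to $k$, we have proved optimality only for the number of connected packings. It remains open whether some other method solves \textsc{Cycle Packing} in $2^{O(k)+o(\gamma\log\gamma)}\cdot n^{O(1)}$ steps in that range.

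Finally, can a threaded decomposition of width $O(k)$ be found in $2^{O(k)}\cdot n$ steps, and how far can the width $3k+1$ of Theorem~\ref{thm:thread} be reduced? We have not tried to optimize constants, and on planar graphs the specialized algorithms of~\cite{DPBF,Mea} have much smaller ones.

\section*{Appendix}

\paragraph{Dynamic programming for \textsc{Cycle Packing}.}
We recall the standard algorithm, to confirm that this problem is connected packing-encodable. A \emph{partial solution} at $e$ is a set $D\subseteq E_e$ that forms disjoint cycles and paths, with all ends of paths in $\mids(e)$. Its \emph{type} consists of the degrees in $D$ of the vertices of $\mids(e)$ and of the pairing of the ends of its paths. The degrees and the packing $\cP_{\mids(e)}(G[D])$ determine the type, so at most $3^{|\mids(e)|}\cdot|\Psi_e|$ types occur. The table at $e$ lists the types that occur, each with the largest number of cycles in a partial solution of that type.

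A table at a leaf has at most two entries. Otherwise we consider all pairs of entries of the two children of $e$. We keep a pair if the degrees add up to at most two everywhere, and to zero or two outside $\mids(e)$. The two pairings determine the new pairing and the number of cycles that the union closes. Each pair is handled in polynomial time, and the single entry at the root is the size of a largest cycle packing.

\end{document}
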